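\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{defn2}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\B}[1]{\mathcal{B}\{#1\}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Schoenberg's theorem at finite order]{Schoenberg's theorem at finite order: the critical radius $\sqrt{p-1}$, extremal Wallis kernels, and optimal stability}
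\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schoenberg showed in [\textit{J.\ d'Analyse Math.} 1951] that the Laplace transform of a P\'olya frequency function is the reciprocal of an entire function with only real zeros. We find the sharp form of this statement at every finite order. If a probability density of variance $\sigma^2$ is totally non-negative of order $p\geq2$, then the reciprocal of its Laplace transform is holomorphic, with only real zeros, in the disc $|s|<\sqrt{p-1}/\sigma$. This radius is best possible for each $p$.

The proof rests on an extremal theorem. Among all such densities whose transform vanishes at a given point, the variance is minimized exactly by a tilted Wallis kernel $\cos^{p-2}$. This extends Schoenberg's zero-free strip in [\textit{Ann.\ of Math.} 1955] from compactly supported functions to all multiply positive ones, and determines where their transforms can vanish. The necessity of the critical exponent $p-2$ for the kernels of Schoenberg and Karlin is a special case.

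We also prove that every density of order $p$ lies within $O(1/p)$ of one of infinite order in $L^1$, and that Schoenberg's product formula holds for it up to a factor $\exp O(\sigma^4|s|^4/p)$. Both rates are optimal.
\end{abstract}
\maketitle

\noindent\textit{Notation:}
\begin{enumerate}
\item The Laplace transform of a finite measure or integrable function $\nu$ on $\R$ is $\B{\nu}(s):=\int e^{-sx}\,d\nu(x)$, and $\widehat\nu(\xi):=\B{\nu}(i\xi)$. Functions that agree almost everywhere are identified.
\item For $\Lambda\geq0$, $\Var(\Lambda)$ is the variance of the density $\Lambda/\int\Lambda$. It equals $(\log\B{\Lambda})''(0)$ when the transform converges near $0$.
\item For real $\delta\neq0$, $e_\delta$ is the exponential density with Laplace transform $(1+\delta s)^{-1}$.
\item In Theorem~\ref{ThmC} and its proof, $c$ and $C$ are positive absolute constants, which may change from line to line.
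\end{enumerate}

\begin{defn2}
Let $1\leq p\leq\infty$.
\begin{enumerate}
\item A function $\Lambda:\R\to\R$ is \textit{totally non-negative of order $p$}, or $\TN_p$, if $\det(\Lambda(x_i-y_j))_{i,j=1}^r\geq0$ for all finite $r\leq p$, all $x_1<\dots<x_r$ and all $y_1<\dots<y_r$.
\item If moreover $\Lambda$ is measurable and $0<\int\Lambda<\infty$, it is a \textit{P\'olya frequency function of order $p$}, or a $\PF_p$ function. If $\int\Lambda=1$ it is a \textit{$\PF_p$ density}.
\end{enumerate}
\end{defn2}

\section{Introduction and main results}

The theory of P\'olya frequency functions of infinite order is governed by one theorem.

\begin{theorem}[Schoenberg, 1951, \cite{S51}]\label{T51}
A probability density $\Lambda$ is $\PF_\infty$ if and only if, near the imaginary axis,
\begin{equation}\label{Eprod}
\frac{1}{\B{\Lambda}(s)}=e^{-\gamma s^2+\delta s}\prod_j(1+\delta_js)e^{-\delta_js},
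\end{equation}
with $\gamma\geq0$, $\delta,\delta_j\in\R$ and $0<2\gamma+\sum_j\delta_j^2<\infty$. The last sum is $\Var(\Lambda)$.
\end{theorem}

Thus $\B{\Lambda}$ has no zeros, and its only singularities are real poles. Schoenberg went on to study functions of finite order, which he called multiply positive, and obtained a zero-free region for those of compact support.

\begin{theorem}[Schoenberg, 1955, \cite{S55}]\label{T55}
Let $p\geq2$. If a $\PF_p$ function $\Lambda$ vanishes outside an interval of length $\rho$, then $\B{\Lambda}$ has no zeros in the strip $|\Im s|<p\pi/\rho$.
\end{theorem}

Khare \cite{Kh} showed that far fewer minors suffice for this conclusion. He also completed the analysis of the two basic examples, $W(x):=\cos(x)\mathbf 1_{|x|<\pi/2}$ and $\Omega(x):=xe^{-x}\mathbf 1_{x>0}$. (Their powers are taken to vanish wherever the functions do.)

\begin{theorem}[Schoenberg \cite{S55}; Karlin \cite{K64}; Khare \cite{Kh}]\label{Tcrit}
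Let $p\geq2$ and $\alpha\geq0$. Then $W^\alpha$ is $\TN_p$ if and only if $\alpha\geq p-2$, and $\Omega^\alpha$ is $\TN_p$ if and only if $\alpha\in\Z^{\geq0}\cup[p-2,\infty)$.
\end{theorem}

Theorems~\ref{T51} and~\ref{T55} have no example in common, since no $\PF_\infty$ function has compact support. Neither applies to a typical function of finite order, and Khare \cite[\S4]{Kh} points to the lack of a theory for such functions. We therefore ask how much of Theorem~\ref{T51} survives when only the minors of order at most $p$ are non-negative. We give a sharp answer, in which the variance takes over the role of the length of the support.

\subsection{The Wallis kernels are extremal}

For a non-real number $s_0=t+i\omega$, define the \textit{tilted Wallis kernel}
\[
W_{p,s_0}(x):=e^{tx}\,W(\omega x/p)^{p-2}.
\]
It is $\PF_p$ by Theorem~\ref{Tcrit}, and its Laplace transform vanishes at $s_0$. Its variance is (see Lemma~\ref{Lwallis})
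\begin{equation}\label{EV}
\Var(W_{p,s_0})=\frac{p^2}{\omega^2}V_p\Big(\frac{pt}{\omega}\Big),\qquad\text{where}\quad V_p(u):=\sum_{j\geq0}\Re\frac{2}{(p+2j+iu)^2}.
\end{equation}

\begin{utheorem}\label{ThmA}
Let $p\geq2$ be an integer and $\Lambda$ a $\PF_p$ function. If $\B{\Lambda}$ vanishes at a point $s_0$ of its strip of convergence, then
\[
\Var(\Lambda)\geq\Var(W_{p,s_0}).
\]
Equality holds if and only if $\Lambda$ is a constant multiple of a translate of $W_{p,s_0}$.
\end{utheorem}

Convolving with a Gaussian raises the variance and keeps the order and the zeros. So Theorem~\ref{ThmA} locates the zeros exactly: a non-real $s_0$ occurs as such a zero for some $\PF_p$ function of variance $\sigma^2$ if and only if $\Var(W_{p,s_0})\leq\sigma^2$. On the imaginary axis it is a sharp uncertainty principle:
\[
\widehat\Lambda(\xi)=0\quad\Longrightarrow\quad \xi^2\Var(\Lambda)\geq\sum_{j\geq0}\frac{2p^2}{(p+2j)^2}.
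\]
Applied to all exponential tilts of $\Lambda$, it gives a pointwise inequality whose integral is Theorem~\ref{T55}.

\begin{cor}\label{Cstrip}
In the setting of Theorem~\ref{ThmA}, $\B{\Lambda}/\B{W_{p,s_0}}$ is log-convex on the real interval where $\B{\Lambda}$ converges. If the support of $\Lambda$ has length $\rho<\infty$, then $|\Im s_0|\geq p\pi/\rho$, with equality only for multiples of translates of $W_{p,s_0}$.
\end{cor}

\subsection{The critical radius}

Our second result concerns the analytic continuation of the transform, which may reach well beyond the strip of convergence.

\begin{utheorem}\label{ThmB}
Let $p\geq2$ be an integer and $\Lambda$ a $\PF_p$ function of variance $\sigma^2$. Then $1/\B{\Lambda}$ extends to a holomorphic function on the disc
\[
|s|<\frac{\sqrt{p-1}}{\sigma},
\]
and all of its zeros in this disc are real. For no $p$ can $\sqrt{p-1}$ be replaced by a larger number.
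\end{utheorem}

Put differently, suppose $s_0$ is a point nearest the origin at which $\B{\Lambda}$ has a zero, or a singularity other than a real pole. Then $\Lambda$ has order at most $1+\sigma^2|s_0|^2$.

For instance, if $\alpha>0$ is not an integer, the transform of $\Omega^\alpha$ has a branch point with $\sigma^2|s_0|^2=\alpha+1$. Hence $\alpha\geq p-2$ whenever $\Omega^\alpha$ is $\TN_p$, which is Khare's converse to Karlin's theorem. Likewise $\B{W^\alpha}$ vanishes at $i(\alpha+2)$, so Corollary~\ref{Cstrip} gives Schoenberg's converse. Thus the critical exponent $p-2$ marks the point where these two families meet a constraint obeyed by every multiply positive function.

\subsection{Stability of Schoenberg's theorem}

Our last result recovers the product formula~\eqref{Eprod} at finite order, and measures the distance from $\PF_p$ to $\PF_\infty$.

\begin{utheorem}\label{ThmC}
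Let $p\geq3$ be an integer and $\Lambda$ a $\PF_p$ density of variance $1$.
\begin{enumerate}
\item There is a $\PF_\infty$ density $\Lambda_\infty$ such that $\B{\Lambda}=e^{E}\,\B{\Lambda_\infty}$ on the disc $|s|\leq c\sqrt p$, where $E$ is holomorphic and $|E(s)|\leq C|s|^4/p$.
\item There is a $\PF_\infty$ density $g$ with $\|\Lambda-g\|_{L^1}\leq C/p$.
\item Neither rate can be improved. If $\Lambda$ is the rescaling of $W^{p-2}$ to a density of variance $1$, then every $\PF_\infty$ density $g$ satisfies $\|\Lambda-g\|_{L^1}\geq c/p$, and the coefficient of $s^4$ in $\log(\B{\Lambda}/\B{g})$ is at most $-c/p$.
\end{enumerate}
\end{utheorem}

\subsection{Earlier work and methods}

The closest earlier results are Theorems~\ref{T51}--\ref{Tcrit}. Other work at finite order includes moment inequalities \cite{KPB}, Weinberger's description of order three \cite{We}, and criteria using only the largest minors \cite{FKK,Kh}. Recent papers \cite{Mi,Sra} study the order of particular kernels attached to the Riemann $\Xi$-function. We know of no earlier zero-free region of size growing with $p$ that holds for all $\PF_p$ functions, and of no earlier rate in Theorem~\ref{T51}.

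Schoenberg's proof of Theorem~\ref{T55} counts sign changes over the support. Ours shows that, at a zero $\omega>0$ of the Fourier transform, the argument of the \textit{incomplete} Fourier transform increases at speed at most $\omega/p$ (Proposition~\ref{Pphase}). This speed is the lowest member of a hierarchy. A reflection argument bounds the middle member, and a maximum principle carries the bound down.

Several ingredients are classical. Wronskians of a function satisfy the Toda equations, and the auxiliary functions $Z_k$ below are the associated functions of the second kind. The reflection is a discrete relative of the moving plane method \cite{GNN}. Maximum principles for Toda systems are a standard tool for cyclic Higgs bundles \cite{LM}. Comparing variances by counting crossings goes back at least to \cite{KN}. Dividing out poles is the method of Aissen--Schoenberg--Whitney \cite{ASW}, and testing a P\'olya frequency function on real-rooted polynomials is Schoenberg's idea \cite{S51}.

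\subsection*{Organization of the paper}

Section~\ref{Sprelim} collects standard facts and two lemmas. Section~\ref{Sreflect} contains the reflection argument. The remaining three sections prove Theorems~\ref{ThmA}, \ref{ThmB} and~\ref{ThmC} in turn.

\section{Preliminaries: removing a pole, and the Wallis variance}\label{Sprelim}

For $n\geq2$, let $\cP_n$ consist of the $\PF_n$ densities and the Dirac masses. Let $\cP_1$ consist of all probability measures. We use the following known facts.

\begin{enumerate}[(F1)]
\item A $\PF_2$ function $f$ is log-concave \cite{S51}. Hence its \textit{rates}
\[
\lambda_\pm:=-\lim_{x\to\pm\infty}\frac{\log f(x)}{|x|}\in(0,\infty]
\]
exist, and $\B{f}(s)$ converges absolutely exactly when $-\lambda_+<\Re s<\lambda_-$. Log-concave densities of mean $0$ and variance $1$ have uniformly exponential tails \cite{LV}. So there is an absolute $u_0>0$ such that they all satisfy $1\leq\B{f}(u)\leq e^{u^2}$ for $u\in[-u_0,u_0]$.

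\item (Composition formula \cite[p.~17]{K68}.) If the integrals converge absolutely, then
\[
\det\Big(\int\phi_i\psi_j\Big)_{i,j=1}^k=\int_{\xi_1<\dots<\xi_k}\det(\phi_i(\xi_l))\det(\psi_j(\xi_l))\,d\xi.
\]
So convolutions of $\PF_n$ functions are $\PF_n$. Affine changes of variable and multiplication by exponentials also preserve $\TN_n$.

\item (Variation diminution \cite[Ch.~5, \S3]{K68}.) Let $f$ be $\PF_n$, and let $\phi$ be continuous with at most $n-1$ sign changes. If $f*\phi$ converges absolutely, it has no more sign changes than $\phi$.

\item (Whitney's reduction \cite{Wh}.) Suppose all minors of a matrix are non-negative and its first column consists of ones. Then the matrix of differences of consecutive rows (each row minus the one above) also has all minors non-negative.

\item $\cP_n$ is closed under weak convergence to probability measures. Indeed, a weak limit of log-concave densities is a Dirac mass or a log-concave density. In the latter case the densities converge pointwise off the endpoints of the support \cite{CS,DJ}, so the right-continuous version of the limit is $\TN_n$.
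\end{enumerate}

\begin{lemma}\label{Lpole}
Let $n\geq2$, and let $f$ be a $\PF_n$ density with a finite rate $\lambda_\pm$. Put $\delta=\pm1/\lambda_\pm$. Then $f=e_\delta*\nu$ for some $\nu\in\cP_{n-1}$.
\end{lemma}

\begin{proof}
By reflection we may take $\lambda=\lambda_+<\infty$. Suppose first that $f$ is smooth and positive, and put $g(x):=e^{\lambda x}f(x)$. This function is $\TN_n$, and log-concavity gives $g(x+u)/g(u)\to1$ as $u\to+\infty$.

Fix $y_1<\dots<y_r$ with $r\leq n-1$, and any finite increasing sequence $(x_i)$. For large $u$, the matrix with rows
\[
\big(g(x_i+u)/g(u),\ g(x_i-y_1),\dots,g(x_i-y_r)\big)
\]
has non-negative minors. Let $u\to\infty$ and apply (F4). The matrix $(g(x_{i+1}-y_j)-g(x_i-y_j))$ then has non-negative minors. Taking the $x_i$ in close pairs shows that $g'$ is $\TN_{n-1}$. Hence $f+f'/\lambda=e^{-\lambda x}g'/\lambda$ is a density in $\cP_{n-1}$, with Fourier transform $(1+i\xi/\lambda)\widehat f(\xi)$.

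In general, convolve $f$ with a centered Gaussian, which does not change $\lambda$, and let its variance tend to $0$. L\'evy's continuity theorem and (F5) finish the proof.
\end{proof}

\begin{lemma}\label{Lwallis}
For $p\geq2$ we have
\begin{equation}\label{Ecauchy}
\frac{\B{W^{p-2}}(s)}{\B{W^{p-2}}(0)}=\prod_{j\geq0}\Big(1+\frac{s^2}{(p+2j)^2}\Big).
\end{equation}
Moreover \eqref{EV} holds, and $\Var(W_{p,s_0})>(p-1)/|s_0|^2$.
\end{lemma}

\begin{proof}
By Cauchy's formula (see \cite[\S10]{S55}), $\B{W^{p-2}}(s)$ is a constant divided by $\Gamma(\frac{p+is}2)\Gamma(\frac{p-is}2)$. This gives \eqref{Ecauchy}, and two logarithmic derivatives give \eqref{EV}.

Let $U$ be a logistic random variable with characteristic function $x/\sinh x$. It has mean $0$ and variance $1/3$. Summing $2\int_0^\infty xe^{-(p+2j)x}\cos(ux)\,dx$ over $j\geq0$, we obtain
\begin{equation}\label{Elogistic}
V_p(u)=\int_0^\infty\frac{x}{\sinh x}e^{-(p-1)x}\cos(ux)\,dx=\mathbb E\,\frac{p-1}{(p-1)^2+(u-U)^2}.
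\end{equation}
Jensen's inequality now yields
\[
V_p(u)\geq\frac{p-1}{(p-1)^2+u^2+1/3}>\frac{p-1}{p^2+u^2}.
\]
Substitute $u=pt/\omega$.
\end{proof}

\section{Wronskians, and a reflection argument}\label{Sreflect}

For a smooth function $f$, set $\tau_0:=1$ and
\[
\tau_k(x):=\det\big((-1)^jf^{(i+j)}(x)\big)_{i,j=0}^{k-1}\qquad(k\geq1).
\]
The Desnanot--Jacobi identity gives $\tau_{k-1}\tau_{k+1}=(\tau_k')^2-\tau_k\tau_k''$. Suppose $\tau_1,\dots,\tau_p>0$ on $\R$. For $0\leq k\leq p-1$ define
\[
H_k:=\tau_{k+1}/\tau_k,\qquad q_k:=\log H_k,\qquad\mu_k:=q_k',\qquad a_k:=-(\log\tau_k)''.
\]
Then $H_0=f$, $a_0=0$, and we have the Toda equations
\begin{equation}\label{Etoda}
a_k=e^{q_k-q_{k-1}}>0\quad(1\leq k\leq p-1),\qquad\mu_k'=a_k-a_{k+1}\quad(0\leq k\leq p-2).
\end{equation}

Call a smooth integrable function $f$ \textit{$p$-regular} if $\tau_1,\dots,\tau_p>0$ on $\R$ and, for $0\leq k\leq p-2$, the following limits exist and are finite, with
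\[
\mu_k(+\infty)<0<\mu_k(-\infty),\qquad a_k(\pm\infty)=0.
\]

\begin{lemma}\label{Lreg}
Let $p\geq2$, let $f_0$ be $\PF_p$, and put $\chi_\epsilon(x):=(\pi\epsilon)^{-1}\sech(x/\epsilon)$ for $\epsilon>0$. Then $f:=\chi_\epsilon*f_0*\chi_\epsilon$ is $p$-regular.
\end{lemma}

\begin{proof}
By scaling, take $\epsilon=1$. Write $\Sigma(\xi):=\prod_{i<j}\sinh(\xi_j-\xi_i)$. Cauchy's determinant formula reads
\[
\det(\sech(x_i-\xi_j))_{i,j=1}^k=\Sigma(x)\Sigma(\xi)\prod_{i,j}\sech(x_i-\xi_j).
\]
Letting the $x_i$ coalesce gives
\[
\det\big(\partial_x^{i-1}\sech(x-\xi_j)\big)_{i,j=1}^k=C_k\,\Sigma(\xi)\prod_j\sech^k(x-\xi_j),\qquad C_k>0.
\]
Apply (F2) twice to $f(x-y)=\iint\chi_1(x-\xi)f_0(\xi-\eta)\chi_1(\eta-y)\,d\xi\,d\eta$. It follows that $\tau_k(x)$ is a positive constant times
\[
\iint\Sigma(\xi)\Sigma(\eta)\det(f_0(\xi_i-\eta_j))\prod_j\sech^k(x-\xi_j)\sech^k(\eta_j)\,d\xi\,d\eta,
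\]
where $\xi,\eta$ range over increasing $k$-tuples.

For $k\leq p$ the integrand is non-negative. It is not zero almost everywhere, because distinct translates of $f_0$ are linearly independent (take Fourier transforms). Since $\sech(x-\xi)\geq e^{-|x|}\sech\xi$, we get
\[
\tau_k(x)\geq e^{-k^2|x|}\tau_k(0)>0\qquad(k\leq p).
\]

For $k\leq p-1$, the function $\log\tau_k$ is concave by \eqref{Etoda}. The lower bound shows that its derivative has finite limits at $\pm\infty$. Hence $a_k$ is integrable, and $\mu_0,\dots,\mu_{p-2}$ have finite limits.

For $1\leq k\leq p-2$, the integrable function $a_k$ has logarithmic derivative $\mu_k-\mu_{k-1}$, which has finite limits. This forces $a_k(\pm\infty)=0$, $\mu_k(+\infty)\leq\mu_{k-1}(+\infty)$ and $\mu_k(-\infty)\geq\mu_{k-1}(-\infty)$. Finally $\mu_0(+\infty)<0<\mu_0(-\infty)$, since $f$ is log-concave and integrable.
\end{proof}

A function is \textit{unimodal} if it is non-decreasing up to some point and non-increasing afterwards.

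\begin{prop}\label{Punimodal}
If $f$ is $p$-regular and $0\leq N\leq p-2$, then $q_{\lfloor N/2\rfloor}+q_{\lceil N/2\rceil}$ is unimodal.
\end{prop}

\begin{proof}
Put $l:=\lfloor N/2\rfloor$ and fold the chain about its midpoint:
\[
d_k:=q_k+q_{N-k}\quad(0\leq k\leq l),\qquad b_k:=a_{N+1-k}-a_k\quad(0\leq k\leq l+1).
\]
We must show that $d_l$ is unimodal. Each $d_k$ tends to $-\infty$ at $\pm\infty$. By \eqref{Etoda},
\[
d_k''=b_{k+1}-b_k,\qquad b_0>0,\qquad\operatorname{sgn}b_k=\operatorname{sgn}(d_{k-1}-d_k)\quad(1\leq k\leq l).
\]
Also $b_{l+1}$ equals $-b_l$ if $N$ is even, and $0$ if $N$ is odd. If $l=0$, then $d_0''<0$ and we are done. So let $l\geq1$. The displayed relations give two rules at any point $x$:
\begin{enumerate}[(i)]
\item If $k\geq1$ and $d_k>d_{k-1}$, and if $k=l$ or $d_k\geq d_{k+1}$, then $d_k''>0$.
\item If $k=0$ or $d_k<d_{k-1}$, and if $k=l$ or $d_k\leq d_{k+1}$, then $d_k''<0$.
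\end{enumerate}

Regard $d(x,k):=d_k(x)$ as a function on $\R\times\{0,\dots,l\}$. A \textit{path} is a finite chain of horizontal segments and of vertical steps between $(x,k)$ and $(x,k\pm1)$. Components are defined by such paths. Fix a real number $\kappa$.

\textit{Every component of $\{d>\kappa\}$ meets the level $k=0$.} Indeed, the component is bounded, so $d$ attains its maximum on it. Choose a maximum point with $k$ least. If $k\geq1$, then (i) gives $d_k''>0$ there, which is impossible.

\textit{Every component of $\{d<\kappa\}$ is unbounded.} Otherwise $d$ attains its minimum on it. At a minimum point with $k$ least, (ii) gives $d_k''<0$, which is impossible.

Suppose $d_l$ is not unimodal. Then there are $x_0<x_1<x_2$ and $\kappa$ with
\[
d_l(x_1)<\kappa<\min(d_l(x_0),d_l(x_2)).
\]
Join $(x_0,l)$ and $(x_2,l)$ to the level $0$ by paths in $\{d>\kappa\}$. Join $(x_1,l)$, by a path in $\{d<\kappa\}$, to a point lying to the left or to the right of both of these paths.

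Draw all three paths in the strip $\R\times[0,l]$. The first two cross the strip from top to bottom, starting on either side of $(x_1,l)$. So the third must meet one of them. Two paths that meet share a point at an integer level. At that point $d>\kappa$ and $d<\kappa$, a contradiction.
\end{proof}

\section{Theorem~\ref{ThmA}: the phase of the incomplete Fourier transform}

The following estimate is the main step. The Wallis kernels satisfy it with equality.

\begin{prop}\label{Pphase}
Let $p\geq2$ and $\omega>0$. Let $f$ be $p$-regular with $\widehat f(\omega)=0$, and put
\[
F(x):=\int_{-\infty}^xe^{i\omega(x-y)}f(y)\,dy.
\]
Then $\Im F>0$ and $(\arg F)'\leq\omega/p$ on $\R$.
\end{prop}

\begin{proof}
Set $m:=\lfloor p/2\rfloor$. Define $Z_{-1}:=1$, $Z_0:=F/f$, and $Z_k:=Z_{k-1}'/a_k$ for $1\leq k\leq p-2$.\medskip

\noindent\textbf{Step 1: the linear system.} For $0\leq k\leq p-2$ we have
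\begin{equation}\label{EZ}
Z_{k-1}'=a_kZ_k,\qquad Z_k'=Z_{k-1}+(i\omega-\mu_k)Z_k.
\end{equation}
The first identity holds by definition. For $k=0$ the second is $F'=f+i\omega F$. To pass from $k$ to $k+1$, differentiate the second identity and use \eqref{Etoda}:
\[
a_{k+1}\big(Z_{k+1}'+(\mu_{k+1}-\mu_k)Z_{k+1}\big)=a_kZ_k-(a_k-a_{k+1})Z_k+(i\omega-\mu_k)a_{k+1}Z_{k+1}.
\]
Now divide by $a_{k+1}$.\medskip

\noindent\textbf{Step 2: behavior at infinity.} We claim that each $Z_k$ has finite non-zero limits at $\pm\infty$, and that $Z_k'\to0$ there.

Put $Q_k:=H_kZ_k$. Then $Q_0=F$ tends to $0$ at both ends; this is the only place where $\widehat f(\omega)=0$ is used. By \eqref{EZ},
\[
Q_1=f+(i\omega-\mu_0)Q_0,\qquad Q_{k+1}=a_kQ_{k-1}+(i\omega-\mu_k)Q_k\quad(k\geq1).
\]
The coefficients are bounded, so every $Q_k$ tends to $0$ at both ends. Since $(e^{-i\omega x}Q_k)'=e^{-i\omega x}H_kZ_{k-1}$, we get
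\[
Z_k(x)=-\int_0^\infty e^{-i\omega u}\frac{H_k(x+u)}{H_k(x)}Z_{k-1}(x+u)\,du.
\]
As $x\to+\infty$, the ratio tends to $e^{\mu_k(+\infty)u}$, and it is dominated by a decaying exponential. By induction on $k$,
\[
Z_k(+\infty)=\frac{Z_{k-1}(+\infty)}{\mu_k(+\infty)-i\omega}\neq0.
\]
Then $Z_k'\to0$ by \eqref{EZ}. The end $-\infty$ is treated in the same way.\medskip

\noindent\textbf{Step 3: the lower half of the chain.} Write $Z_k\overline{Z_{k-1}}=R_k+iS_k$, with $R_k,S_k$ real. Where $Z_k\neq0$, put $y_k:=\Im(Z_k'/Z_k)$. Thus $y_{-1}=0$ and $y_0=(\arg F)'$. By \eqref{EZ},
\begin{equation}\label{Ey}
y_k=\omega-\frac{S_k}{|Z_k|^2},\qquad y_{k-1}=\frac{a_kS_k}{|Z_{k-1}|^2},
\end{equation}
and
\begin{equation}\label{Eder}
(|Z_k|^2)'=2R_k-2\mu_k|Z_k|^2,\qquad(|Z_{k-1}|^2)'=2a_kR_k,\qquad S_k'=\omega R_k-\mu_kS_k.
\end{equation}
From \eqref{Eder} and $H_k'=\mu_kH_k$ we obtain
\[
\Big(H_k\,\big(2S_k-\omega|Z_k|^2\big)\Big)'=\omega H_k'\,|Z_k|^2.
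\]

Let $0\leq k\leq m-1$. Proposition~\ref{Punimodal} with $N=2k$ shows that $H_k$ is unimodal. So the function being differentiated is unimodal. By Step~2 it tends to $0$ at both ends, and it is strictly monotone near each end. Hence it is positive. Thus
\begin{equation}\label{Ehalf}
S_k>0,\qquad Z_k\neq0,\qquad y_k<\omega/2\qquad\text{on }\R,\ \text{for }0\leq k\leq m-1.
\end{equation}
In particular $\Im F=fS_0>0$.

If $p=2m+1$ is odd, we need one more inequality. By \eqref{Etoda} and \eqref{Eder},
\[
\big(|Z_{m-1}|^2-a_m|Z_m|^2\big)'=(\mu_{m-1}+\mu_m)\,a_m|Z_m|^2.
\]
By Proposition~\ref{Punimodal} with $N=2m-1=p-2$, the function being differentiated is unimodal. Its limits at $\pm\infty$ are positive, as $a_m\to0$. Hence
\begin{equation}\label{Eodd}
a_m|Z_m|^2<|Z_{m-1}|^2\qquad\text{on }\R,\ \text{if }p=2m+1.
\end{equation}

\noindent\textbf{Step 4: the maximum principle.} Put $Y_k:=y_k-(k+1)\omega/p$, so that $Y_{-1}=0$. Suppose $Y_0>0$ somewhere. By Step~2, $y_k\to0$ at $\pm\infty$. So $Y_k(x)$ attains a positive maximum over $x\in\R$ and $0\leq k\leq m-1$. Choose a maximum point $(x_0,k)$ with $k$ least. At $x_0$ we have $0<y_k<\omega/2$ and $Y_{k-1}<Y_k$.

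We claim that $S_{k+1}>0$ and $Y_{k+1}\leq Y_k$ at $x_0$. For $k\leq m-2$ this follows from \eqref{Ehalf} and maximality. If $k=m-1$, then $m\omega/p<y_{m-1}<\omega/2$, so $p=2m+1$. In that case \eqref{Ey} gives $S_m>0$, and \eqref{Ey} with \eqref{Eodd} gives $y_{m-1}<\omega-y_m$. This says $Y_m<-Y_{m-1}<0$, which proves the claim. Consequently
\begin{equation}\label{Econcave}
y_{k+1}-2y_k+y_{k-1}=Y_{k+1}-2Y_k+Y_{k-1}<0\qquad\text{at }x_0.
\end{equation}

Near $x_0$, define $\phi_j:=\arg(Z_j/Z_{j-1})\in(0,\pi)$ for $j=k,k+1$. Then $\phi_j'=y_j-y_{j-1}$. The two expressions for $y_k$ in \eqref{Ey} show that
\[
A:=\frac{Z_{k-1}}{Z_k}=(\omega-y_k)(\cot\phi_k-i),\qquad B:=\frac{Z_k'}{Z_k}=\frac{a_{k+1}Z_{k+1}}{Z_k}=y_k(\cot\phi_{k+1}+i).
\]
By \eqref{EZ}, $A'=a_k-AB$. Taking imaginary parts gives a closed equation for the phases:
\[
y_k'=y_k(\omega-y_k)(\cot\phi_{k+1}-\cot\phi_k).
\]
At $x_0$ we have $y_k'=0$, and therefore $\phi_{k+1}=\phi_k$. Differentiating once more and using \eqref{Econcave}, we find at $x_0$ that
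\[
y_k''=-\frac{y_k(\omega-y_k)}{\sin^2\phi_k}\,(y_{k+1}-2y_k+y_{k-1})>0.
\]
This is impossible at a maximum. Hence $y_0\leq\omega/p$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The transform is positive on the real axis, and its zeros come in conjugate pairs. So we may write $s_0=t+i\omega$ with $\omega>0$. Then $f_0:=e^{-tx}\Lambda$ is $\PF_p$ and $\widehat{f_0}(\omega)=0$. Define
\[
h(x):=\frac1\omega\int_{-\infty}^x\sin(\omega(x-y))f_0(y)\,dy,\qquad w(x):=W(\omega x/p)^p.
\]
In the sense of distributions,
\[
h''+\omega^2h=f_0,\qquad w''+\omega^2w=\frac{p-1}{p}\,\omega^2\,W(\omega x/p)^{p-2}.
\]
Since $\widehat{f_0}(\omega)=0$, we have $\omega|h(x)|\leq\min(\int_{-\infty}^xf_0,\int_x^\infty f_0)$. So $\B{h}$ converges on the strip of convergence of $\B{f_0}$. Hence, for $s$ near $0$,
\[
\B{\Lambda}(s)=((s-t)^2+\omega^2)\,\B{e^{tx}h}(s).
\]
Up to a constant, the same identity relates $W_{p,s_0}$ to $e^{tx}w$. It therefore suffices to prove that $h\geq0$ and
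\begin{equation}\label{Egoal}
\Var(e^{tx}h)\geq\Var(e^{tx}w),
\end{equation}
with equality only if $h$ is a multiple of a translate of $w$.

Apply Proposition~\ref{Pphase} to $f:=\chi_\epsilon*f_0*\chi_\epsilon$, which is $p$-regular by Lemma~\ref{Lreg}. Here $F=h_\epsilon'+i\omega h_\epsilon$, where $h_\epsilon:=\chi_\epsilon*h*\chi_\epsilon$. Thus $h_\epsilon>0$, and
\[
h_\epsilon'/h_\epsilon=\omega\cot\theta,\qquad\text{where }\theta:=\arg F\in(0,\pi)\text{ and }\theta'\leq\omega/p.
\]
Let $\widetilde w$ be any positive multiple of a translate of $w$. On the interval where $\widetilde w>0$ we have $\widetilde w'/\widetilde w=\omega\cot\widetilde\theta$, with $\widetilde\theta\in(0,\pi)$ and $\widetilde\theta'=\omega/p$.

So $\theta-\widetilde\theta$ is non-increasing on this interval. It follows that $(\log(h_\epsilon/\widetilde w))'$ can change sign only from negative to positive. Therefore $\{h_\epsilon\leq\widetilde w\}$ is an interval, possibly empty.

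Let $\epsilon\to0$. Then $h_\epsilon\to h$ pointwise. So $h\geq0$, and $g:=h-\widetilde w$ is not positive at any point between two points where it is negative.

Now choose $\widetilde w$ so that $\int e^{tx}g=\int xe^{tx}g=0$. If $g\not\equiv0$, then $\{g<0\}$ is non-empty and bounded. Let $[x_1,x_2]$ be its closed convex hull. Then $(x-x_1)(x-x_2)g(x)\geq0$ on $\R$, and so
\[
\int x^2e^{tx}g(x)\,dx=\int(x-x_1)(x-x_2)e^{tx}g(x)\,dx>0.
\]
This proves \eqref{Egoal} and the case of equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cstrip}]
For real $u$ in the strip of convergence, apply Theorem~\ref{ThmA} to $e^{-ux}\Lambda$ and its zero $s_0-u$. Since $W_{p,s_0-u}=e^{-ux}W_{p,s_0}$, we obtain
\[
(\log\B{\Lambda})''(u)\geq(\log\B{W_{p,s_0}})''(u).
\]
Suppose $\Lambda$ has compact support. Then $-(\log\B{\Lambda})'(u)$ tends to the endpoints of the support as $u\to\pm\infty$. Integrating the inequality over $\R$ thus gives $\rho\geq p\pi/|\Im s_0|$. If equality holds here, it holds for every $u$, in particular for $u=0$.
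\end{proof}

\section{Theorem~\ref{ThmB}: the critical radius}

Removing a pole costs one unit of order. If the pole lies within distance $R$ of the origin, it also uses up at least $R^{-2}$ of the variance. This is the same rate of exchange as in Lemma~\ref{Lwallis}, so no sharpness is lost.

\begin{prop}\label{Pfactor}
Let $p\geq2$, let $\Lambda$ be a $\PF_p$ density of variance $1$, and let $0<R<\sqrt{p-1}$. Then
\[
\Lambda=e_{\delta_1}*\dots*e_{\delta_j}*\nu,\qquad 0\leq j\leq R^2,\quad\nu\in\cP_{p-j},
\]
where $\B{\nu}$ converges on a neighborhood of the disc $|s|\leq R$ and has no zero in this disc.
\end{prop}

\begin{proof}
Apply Lemma~\ref{Lpole} repeatedly, as long as the remaining measure is a density with a rate at most $R$. Each step lowers the variance by at least $R^{-2}$. The lemma is available for $p-1$ steps, but $(p-1)R^{-2}>1$. So the process stops after $j\leq R^2$ steps, and $p-j\geq2$.

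If the remaining measure $\nu$ is a Dirac mass, we are done. Otherwise it is a $\PF_{p-j}$ density with both rates greater than $R$. Suppose $\B{\nu}(s_0)=0$ with $|s_0|\leq R$. Then Theorem~\ref{ThmA} and Lemma~\ref{Lwallis} give
\[
1\geq\frac{j}{R^2}+\Var(\nu)>\frac{j}{R^2}+\frac{p-j-1}{R^2}>1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Normalize $\Lambda$ to be a density with $\sigma=1$. For each $R<\sqrt{p-1}$, Proposition~\ref{Pfactor} gives the extension
\[
\frac1{\B{\Lambda}(s)}=\frac{(1+\delta_1s)\cdots(1+\delta_js)}{\B{\nu}(s)},\qquad|s|\leq R.
\]
It is holomorphic and has only real zeros.

For sharpness, let $p-2<\alpha<p-1$. By Karlin's part of Theorem~\ref{Tcrit}, $\Omega^\alpha$ is $\PF_p$. Its transform is $\Gamma(\alpha+1)(s+\alpha)^{-\alpha-1}$ and its variance is $(\alpha+1)/\alpha^2$. So it has a branch point at $\sigma|s|=\sqrt{\alpha+1}$. Let $\alpha\downarrow p-2$.
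\end{proof}

\begin{remark}
The radius is also sharp for zeros alone. Indeed,
\[
|s_0|^2\Var(W_{p,s_0})=(p^2+u^2)V_p(u),\qquad u=pt/\omega,
\]
and by \eqref{Elogistic} this tends to $p-1$ as $u\to\infty$.
\end{remark}

\section{Theorem~\ref{ThmC}: optimal stability}

\subsection{The product formula}

We first show that a transform without nearby poles cannot be large.

\begin{lemma}\label{Lgrowth}
There are absolute constants $c_0\in(0,1)$ and $C_0$ with the following property. Let $n\geq3$, and let $f$ be a $\PF_n$ density with mean $0$, variance $v$ and third moment $\kappa$.
\begin{enumerate}
\item We have $\kappa^2\leq4v^3$.
\item If $u\in\R$, $vu^2\leq c_0n$ and $\B{f}(2u)<\infty$, then $\log\B{f}(u)\leq C_0vu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\eta>0$, convolution with $f$ sends $x^3-(3v+\eta)x+\kappa$ to $x^3-\eta x$. By (F3) the first cubic has three real roots. So $\kappa^2\leq4(v+\eta/3)^3$. Let $\eta\to0$.

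(2) By scaling and reflection, assume $v=1$ and $u>0$. By (F1) we may assume $u\geq u_0$. Put $K:=\max(512,8/u_0^2)$ and $c_0:=1/(2K)$. Choose an even integer $m$ with $Ku^2\leq m\leq2Ku^2$, so that $m\leq n$. Put
\[
\eta:=2u/m\leq u_0/4,\qquad\gamma_j:=1/\B{f}(j\eta)\quad(0\leq j\leq m).
\]

Convolution with $f$ sends $\sum_jb_j\gamma_je^{j\eta x}$ to $\sum_jb_je^{j\eta x}$. By (F3), if $\sum_{j\leq m}b_jz^j$ has $m$ distinct positive roots, then so does $\sum_jb_j\gamma_jz^j$. Let the first polynomial tend to $(1-z)^m$. We obtain
\[
\sum_{j=0}^m\binom mj\gamma_jz^j=\prod_{l=1}^m(1+r_lz),\qquad r_l>0.
\]

The numbers $r_l$ have mean $\gamma_1$ and variance $(m-1)(\gamma_1^2-\gamma_2)$. By (F1), $e^{-\eta^2}\leq\gamma_1\leq1$ and $\gamma_2\geq e^{-4\eta^2}$. Also $4m\eta^2=16u^2/m\leq1/32$. So the mean is at least $3/4$ and the variance is at most $1/32$.

By Chebyshev's inequality, at least $m/2$ of the $r_l$ are at least $1/2$. Hence $\binom m{m/2}\gamma_{m/2}\geq2^{-m/2}$, and
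\[
\B{f}(u)=1/\gamma_{m/2}\leq2^{3m/2}\leq e^{3Ku^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}(1)]
Put $R:=\sqrt{c_0p}/4$, and apply Proposition~\ref{Pfactor} with radius $2R$. It gives $\Lambda=\Theta*\nu$, where $\Theta$ is a convolution of at most $p/4$ exponentials and $\nu\in\cP_n$ with $n\geq3p/4$. In particular $n\geq3$.

If $\nu$ is a Dirac mass, take $\Lambda_\infty=\Lambda$. Otherwise, after a translation, $\nu$ has mean $0$, variance $v\in(0,1]$ and third moment $\kappa$.

The function $L:=\log\B{\nu}$ is holomorphic on $|s|\leq R$, and $L(0)=0$. By Lemma~\ref{Lgrowth}(2),
\[
\Re L(s)\leq L(\Re s)\leq C_0vR^2\qquad(|s|\leq R).
\]
By the Borel--Carath\'eodory inequality, the $k$th Taylor coefficient of $L$ has modulus at most $2C_0vR^{2-k}$. Hence $|\kappa|\leq Cv/\sqrt p$, and
\begin{equation}\label{Etaylor}
L(s)=\frac{vs^2}2-\frac{\kappa s^3}6+O\Big(\frac{|s|^4}p\Big)\qquad(|s|\leq c\sqrt p).
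\end{equation}

We now build a $\PF_\infty$ density $\nu_\infty$ whose log-transform also satisfies \eqref{Etaylor}. If $\kappa=0$, take the centered Gaussian of variance $v$. Otherwise put $N:=\lfloor4v^3/\kappa^2\rfloor$ and $\delta:=(\kappa/2N)^{1/3}$. By Lemma~\ref{Lgrowth}(1), $N\geq1$, and so $N\geq2v^3/\kappa^2$. It follows that
\[
N\delta^2\leq v,\qquad|\delta|\leq|\kappa|/v\leq C/\sqrt p.
\]
Define $\nu_\infty$ through Theorem~\ref{T51} by
\[
\log\B{\nu_\infty}(s)=\tfrac12(v-N\delta^2)s^2+N\big(\delta s-\log(1+\delta s)\big).
\]
This satisfies \eqref{Etaylor}, since $2N\delta^3=\kappa$ and $N\delta^4\leq C/p$. Take $\Lambda_\infty:=\Theta*\nu_\infty$.
\end{proof}

\subsection{The distance to $\PF_\infty$}

To pass from transforms to densities we need control of high frequencies. Let $G$ be the standard Gaussian density.

\begin{lemma}\label{Ldecay}
There is a weak neighborhood $\mathcal U$ of $G$ such that every $\PF_7$ density $f\in\mathcal U$ satisfies $|\widehat f(\xi)|\leq C(1+|\xi|)^{-5}$ on $\R$.
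\end{lemma}

\begin{proof}
The functions $G^{(5)}$ and $G^{(6)}$ have five and six simple zeros, with none in common. Fix $\eta>0$ so that the intervals of radius $2\eta$ about these eleven points are disjoint.

For $k=5,6$ and each zero $z$ of $G^{(k)}$, fix two non-zero, non-negative test functions, supported in $(z-\eta,z)$ and in $(z,z+\eta)$. Let $\mathcal U$ consist of the probability measures whose $k$th derivatives pair with these test functions with the same strict signs as $G^{(k)}$ does. This set is weakly open.

It suffices to prove the bound for the convolution of $f$ with a sufficiently narrow Gaussian, so we replace $f$ by it. By (F3), applied to derivatives of that Gaussian, $f^{(k)}$ has at most $k$ sign changes for $k=5,6$. Since $f\in\mathcal U$, it has exactly $k$. They occur at points $z_1,\dots,z_k$, one within $\eta$ of each zero of $G^{(k)}$. Integration by parts gives
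\[
\int\Big|f^{(k)}(x)\prod_{i=1}^k(x-z_i)\Big|\,dx=\Big|\int f^{(k)}(x)\prod_{i=1}^k(x-z_i)\,dx\Big|=k!.
\]
So the integral of $|f^{(k)}|$ outside the $k$ intervals belonging to $G^{(k)}$ is at most $k!\,\eta^{-k}$.

On each of the five intervals belonging to $G^{(5)}$, the function $f^{(5)}$ has a zero, and its variation is at most $6!\,\eta^{-6}$. Hence $\|f^{(5)}\|_{L^1}\leq C$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}(2)]
We may assume that $p$ is large. Let $\epsilon\in(0,1/2)$ be a small absolute constant, fixed in Step~2.\medskip

\noindent\textbf{Step 1: removing the dominant poles.} Start from $\nu_0:=\Lambda$, and let $v_k$ be the variance of $\nu_k$. If $\nu_k$ is a density with a rate at most $(\epsilon v_k)^{-1/2}$, remove this rate by Lemma~\ref{Lpole} to get $\nu_{k+1}$. Then $v_{k+1}\leq(1-\epsilon)v_k$. Perform at most $\lfloor p/2\rfloor$ steps. At the end $\Lambda=\Theta*\nu_k$, with $\Theta$ a convolution of $k$ exponentials.

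If $\nu_k$ is a Dirac mass, then $\Lambda$ is $\PF_\infty$. Suppose next that $k=\lfloor p/2\rfloor$. The first factor of $\Theta$ has rate at most $\epsilon^{-1/2}$, so $\|\Theta(\cdot-x)-\Theta\|_{L^1}\leq2\epsilon^{-1/2}|x|$. Hence the distance from $\Lambda$ to a translate of $\Theta$ is at most
\[
2\epsilon^{-1/2}\sqrt{v_k}\leq2\epsilon^{-1/2}(1-\epsilon)^{k/2}\leq C/p.
\]

In the remaining case it suffices to approximate $\nu_k$, which has order at least $p/2$, because convolution with $\Theta$ contracts $L^1$. The $L^1$ distance is invariant under affine changes of variable. So we may assume that $\Lambda$ has mean $0$, variance $1$, and both rates greater than $\epsilon^{-1/2}$.\medskip

\noindent\textbf{Step 2: the nearly Gaussian case.} Take $\Lambda_\infty$ from part~(1). It has mean $0$ and variance $1$. Its transform has no pole in $|s|<r:=\min(\epsilon^{-1/2},c\sqrt p)$. So its parameters in \eqref{Eprod} satisfy $|\delta_j|\leq1/r$, and
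\[
\log\B{\Lambda_\infty}(s)=s^2/2+O(|s|^3/r)\qquad(|s|\leq r/2).
\]
Thus both $\B{\Lambda}$ and $\B{\Lambda_\infty}$ tend to $e^{s^2/2}$ locally uniformly as $\epsilon\to0$ and $p\to\infty$, uniformly in $\Lambda$.

We can therefore fix $\epsilon$ so that, for large $p$, the four functions $e^{\pm x}\Lambda$ and $e^{\pm x}\Lambda_\infty$ have bounded integrals and lie in $\mathcal U$ after normalization and translation. By Lemma~\ref{Ldecay},
\[
|\B{\Lambda}(s)|+|\B{\Lambda_\infty}(s)|\leq C|s|^{-5}\qquad(\Re s=\pm1).
\]
On these two lines we claim that
\[
|\B{\Lambda}(s)-\B{\Lambda_\infty}(s)|\leq\frac{C}{p|s|}.
\]
For $|s|\leq p^{1/4}$, the function $E$ of part~(1) is bounded, so the difference is at most $C|s|^{-5}\cdot|s|^4/p$. For $|s|>p^{1/4}$, it is at most $C|s|^{-5}\leq C/(p|s|)$.

By Plancherel's theorem, $\|e^{|x|}(\Lambda-\Lambda_\infty)\|_{L^2}\leq C/p$. The Cauchy--Schwarz inequality completes the proof.
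\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}(3)]
By \eqref{Ecauchy}, $\B{\Lambda}(s)=\prod_j(1+\beta_js^2)$, where $\beta_j:=(p+2j)^{-2}/V_p(0)$. Here $\sum_j\beta_j=1/2$. Also $\sum_j\beta_j^2\geq c/p$, since $V_p(0)\leq C/p$.

The coefficient of $s^4$ in $\log\B{\Lambda}$ is $-\frac12\sum_j\beta_j^2$. For a $\PF_\infty$ density $g$ it is $\frac14\sum_j\delta_j^4\geq0$, by \eqref{Eprod}. This proves the second assertion.

For the first, \eqref{Eprod} and the inequality $1+4x\leq(1+x)^4$ give
\[
|\widehat g(1)|\geq|\widehat g(1/2)|^4.
\]
On the other hand $\widehat\Lambda(\xi)=\prod_j(1-\beta_j\xi^2)$, and $1-4x\leq(1-x)^4e^{-6x^2}$ for $0\leq x\leq1/8$. Hence
\[
0<\widehat\Lambda(1)\leq e^{-c/p}\,\widehat\Lambda(1/2)^4,\qquad\widehat\Lambda(1/2)\geq7/8.
\]
Since $|\widehat\Lambda-\widehat g|\leq\|\Lambda-g\|_{L^1}$ and both transforms are bounded by $1$, we conclude that
\[
c/p\leq\widehat\Lambda(1/2)^4-\widehat\Lambda(1)\leq5\|\Lambda-g\|_{L^1}.\qedhere
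\]
\end{proof}

\end{document}
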